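# Semiprojectivity of non-simple nuclear C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a separable nuclear purely infinite C\*-algebra is semiprojective if and only if it has finitely many ideals and its simple subquotients are KK-semiprojective. When the simple subquotients satisfy the UCT, we also determine all semiprojective nuclear C\*-algebras that are $\mathcal Z$-stable, or that have real rank zero and finite nuclear dimension. As an application we decide which right-angled Artin monoids have a semiprojective C\*-algebra, solving the problem left open by Eilers, Li and Ruiz.

## 1. Introduction

A separable C\*-algebra $A$ is *semiprojective* if, for every increasing sequence of ideals $J_n$ in a C\*-algebra $B$, every homomorphism $A\to B/\overline{\bigcup J_n}$ lifts to some $B/J_n$. It is *KK-semiprojective* if $KK(A,-)$ commutes with sequential inductive limits of separable C\*-algebras. We write $A^+$ for $A$ with a new unit adjoined, and $\mathbb K$ for the compact operators on $\ell^2$. An algebra is *elementary* if it is the algebra of compact operators on a nonzero Hilbert space.

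### Previous results

Blackadar [B2] conjectured that a Kirchberg algebra satisfying the UCT is semiprojective exactly when its K-theory is finitely generated. After partial results of Szymański and Spielberg, Enders [E1] proved this. More generally, he showed that a Kirchberg algebra is semiprojective if and only if it is KK-semiprojective.

In the non-simple case, characterizations are known for commutative algebras [ST], subhomogeneous algebras [E2] and unital graph algebras. Eilers and Katsura [EK] showed that a unital graph algebra is semiprojective if and only if no gauge-invariant subquotient is Morita equivalent to $\mathbb K^+$ or $(C(\mathbb T)\otimes\mathbb K)^+$.

Eilers, Li and Ruiz [ELR] applied this to the C\*-algebras $C^*(A_\Gamma^+)$ of right-angled Artin monoids. Many of these are not graph algebras, and the problem remained open. The first open case was $\mathcal T_3\otimes\mathcal T_3$, where $\mathcal T_n$ is the Cuntz–Toeplitz algebra of $n$ isometries. Even for unital extensions by $\mathbb K$ of UCT Kirchberg algebras with finitely generated K-theory, semiprojectivity is recorded as an open question in [ERR, §4].

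### New results

Pure infiniteness is meant in the sense of Kirchberg and Rørdam [KR]. It includes all $\mathcal O_\infty$-stable algebras.

**Theorem A.** *A separable nuclear purely infinite C\*-algebra is semiprojective if and only if it has finitely many ideals and each of its simple subquotients is KK-semiprojective.*

No assumption is made on units, real rank or the UCT. Theorem A is a special case of a result that also allows elementary subquotients. Consider three conditions.

1. $A$ has finitely many ideals.
2. Every simple subquotient of $A$ is elementary or a KK-semiprojective Kirchberg algebra.
3. No subquotient of $A^+$ is Morita equivalent to $\mathbb K^+$.

**Theorem B.** *Let $A$ be a separable nuclear C\*-algebra.*

*(a) If (1), (2) and (3) hold, then $A$ is semiprojective.*

*(b) Suppose that $A$ is semiprojective. Suppose also that $A$ has no elementary subquotient, or that $\operatorname{Prim}A$ has a basis of compact open sets. Then (1) and (3) hold. Moreover, every simple subquotient is KK-semiprojective, and is elementary if it is quasidiagonal.*

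**Corollary C.** *Let $A$ be separable and nuclear, and suppose that its simple subquotients satisfy the UCT.*

*(a) If $A$ is $\mathcal Z$-stable, then it is semiprojective if and only if it has a finite composition series whose factors are Kirchberg algebras with finitely generated K-theory.*

*(b) If $A$ has real rank zero and finite nuclear dimension, then it is semiprojective if and only if it satisfies (3) and has a finite composition series whose factors are elementary or are Kirchberg algebras with finitely generated K-theory.*

**Corollary D.** *Let $\Gamma$ be a countable graph. Then $C^*(A_\Gamma^+)$ is semiprojective if and only if either $\Gamma$ is a single vertex, or the complement of $\Gamma$ has no isolated vertex and only finitely many finite components.*

In particular, $\mathcal T_{n_1}\otimes\dots\otimes\mathcal T_{n_k}$ is semiprojective whenever all $n_i\ge2$. The question from [ERR] is answered in Corollary 7.1.

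### Method

For sufficiency we lift one ideal at a time. We lift Hilbert modules rather than homomorphisms, because modules can be glued along ideals (§3). An Ext argument extends a lift across a simple subquotient, at the cost of an extra summand that factors through $\mathcal O_2$. An infinite sequence of explicit unitary corrections then removes that summand (§4).

The plan of first solving the problem in KK-theory and then lifting almost central unitaries is due to Enders [E1], and infinite correction processes go back to Blackadar's treatment of $\mathcal O_\infty$ [B2]. Lemma 4.3, and the absorption of a summand commuting with $\mathcal O_2$, adapt arguments of Kirchberg. The proof of Theorem B(a) uses neither Enders' theorem nor Kirchberg–Phillips classification.

For necessity we turn a quasidiagonal subquotient into approximate representations of the whole algebra (§6).

## 2. Tools

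Products such as $EA$ and $IX$ denote closed linear spans. We use the following standard facts.

**(T1) Semiprojectivity** [B1, B2, Lo]. A separable algebra $A$ is semiprojective if and only if, for every system $B_1\to B_2\to\cdots$ of separable algebras with surjective connecting maps and limit $A$, some limit map $B_n\to A$ has a homomorphic section. The algebras $\mathbb C$ and $\mathcal O_2$ are semiprojective, and $A$ is semiprojective if and only if $A^+$ is. A homomorphism from a semiprojective algebra into an inductive limit is homotopic to one that factors through a finite stage [B1, Theorem 3.1].

**(T2) Compact ideals.** An ideal $I$ of a separable algebra is *compact* if $\operatorname{Prim}I$ is compact. Equivalently, there is $a\in I_+$ such that $(a-1)_+$ is full in $I$. We call such an $a$ a *test element*. A homomorphism $\varphi$ with $\|\varphi(a)\|\le1$ vanishes on $I$.

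**(T3) Cuntz comparison** [KR, §§2–4].

- We have $a\precsim b$ if and only if $(a-\varepsilon)_+\precsim b$ for all $\varepsilon>0$. In that case $(a-\varepsilon)_+=y^*y$ for some $y$ in the closed right ideal generated by $b$.
- If $a$ is properly infinite, that is, $a\oplus a\precsim a$, then $b\precsim a$ for every positive matrix $b$ over the ideal generated by $a$.
- If $a\precsim b$ modulo an ideal $S$, then for each $\varepsilon>0$ there is a positive matrix $c$ over $S$ with $(a-\varepsilon)_+\precsim b\oplus c$.

**(T4) KK-semiprojectivity** [D, §3]. Nuclear semiprojective algebras are KK-semiprojective. A UCT Kirchberg algebra is KK-semiprojective if and only if its K-theory is finitely generated.

**(T5) Hilbert modules** [La]. If $N$ is a closed submodule of $X$, then $\mathcal K(N)\subset\mathcal K(X)$. For an ideal $J$ we have $\mathcal K(X/XJ)=\mathcal K(X)/\mathcal K(XJ)$. Hence, for increasing ideals $J_n$, the norm of a compact operator on $X/XJ_n$ converges to its norm on $X/X\overline{\bigcup J_n}$.

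Let $p$ be a properly infinite projection in a separable algebra $B$. By the stabilization theorem over $pBp$, every countably generated Hilbert $BpB$-module embeds isometrically in $\ell^2(pB)$, and hence in $pB$.

**(T6) Absorption** [K, Theorem 6], [B3, §§15, 17]. Let $Q$ be separable, unital and nuclear, and let $L$ be separable. A countably generated Hilbert $L$-module $X$ with a homomorphism $\tau:Q\to\mathcal L(X)/\mathcal K(X)$ defines a class in $KK^1(Q,L)$, naturally in $L$.

Let $\theta_0$ be a unital representation of $Q$ on a separable space $H$, with $\theta_0(x)$ noncompact for all $x\ne0$. Put $\theta=\theta_0\oplus0$ on $\mathcal H=H\oplus H$. Let $Y$ be a full countably generated Hilbert $L$-module. If $(X_1,\tau_1)$ and $(X_2,\tau_2)$ have the same class, there is a unitary
$$X_1\oplus(\mathcal H\otimes Y)\to X_2\oplus(\mathcal H\otimes Y)$$
intertwining $\tau_1\oplus(\theta\otimes1)$ and $\tau_2\oplus(\theta\otimes1)$ modulo compact operators.

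Indeed, the two extensions become unitarily equivalent after adding trivial ones. We have $\mathcal H\otimes Y\cong\ell^2(L)$, and $\theta\otimes1$ absorbs all trivial extensions by Kasparov's theorem with coefficient algebra $\mathcal K(Y)$.

## 3. Module lifts

In §§3–4 we fix a system of separable algebras $B_1\to B_2\to\cdots$ with surjective connecting maps, limit $A$ and limit maps $\pi_n:B_n\to A$.

**Definition.** Let $E\subset A$ be a hereditary subalgebra. A *module lift of $E$ at stage $n$* consists of a Hilbert $B_n$-module $X$, a nondegenerate left action $E\to\mathcal K(X)$, and a linear surjection $\rho:X\to EA$ such that
$$\rho(x\xi)=x\rho(\xi),\qquad \rho(\xi b)=\rho(\xi)\pi_n(b),\qquad \rho(\xi)^*\rho(\eta)=\pi_n\langle\xi,\eta\rangle .$$
An isomorphism of module lifts is a unitary that respects the left actions and the maps $\rho$.

Thus $\rho$ identifies $X/X\ker\pi_n$ with $EA$. The module $X$ is countably generated, because $\mathcal K(X)$ has a countable approximate unit coming from $E$.

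A module lift at stage $n$ gives one at each later stage by passing to the quotient, and we keep the same name for it. If $I\subset E$ is an ideal of $A$, then $IX$ is a module lift of $I$. We say that $X$ *extends* a module lift $X_0$ of $I$ if $IX\cong X_0$.

**Lemma 3.1.**

*(a) If $A$ is unital and has a module lift, then some $\pi_n$ has a homomorphic section.*

*(b) Let $I\subset E$ be an ideal of $A$, and let $D$ be the ideal generated by $E$. If a module lift of $I$ extends to $E$, then it extends to $D$.*

*(c) Let $X_1,X_2$ be module lifts of ideals $D_1,D_2$ at the same stage, with isomorphic restrictions to $I=D_1\cap D_2$. Then $D_1+D_2$ has a module lift.*

*Proof.* (a) The identity of $X$ is compact. Choose $\xi$ with $\rho(\xi)=1$. The operator $T=|\xi\rangle\langle\xi|$ becomes the identity in the limit, so by (T5) it is invertible at a later stage. Put $\eta=T^{-1/2}\xi$. Then $|\eta\rangle\langle\eta|=1$ and $\rho(\eta)=1$, so $a\mapsto\langle\eta,a\eta\rangle$ is a homomorphic section.

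(b) If $X$ is a module lift of $E$, take $DE\otimes_EX$ with the map $d\otimes\xi\mapsto d\rho(\xi)$. The algebra $D=\mathcal K(DE)$ acts by compact operators because $E$ does. The restriction to $I$ is $I\otimes_EX\cong IX$.

(c) Extend both left actions to $A$, and identify $IX_1=IX_2$. Let $(e_k)$ be an approximate unit of $I$ that is quasicentral in $A$. For $\xi\in X_1$ and $\eta\in X_2$ put
$$\langle\xi,\eta\rangle=\lim_k\langle e_k\xi,e_k\eta\rangle .$$
To see that the limit exists, write $\xi=a\xi'$ and $\eta=b\eta'$ with $a\in D_1$ and $b\in D_2$. Then $a^*b\in I$, and the limit is $\langle\xi',a^*b\eta'\rangle$.

Together with the given inner products, this defines a Hermitian form on the algebraic direct sum of $X_1$ and $X_2$. It is positive, since $\langle\xi+\eta,\xi+\eta\rangle$ is the limit of
$$\langle\xi,(1-e_k^2)\xi\rangle+\langle\eta,(1-e_k^2)\eta\rangle+\langle e_k\xi+e_k\eta,\;e_k\xi+e_k\eta\rangle .$$
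By quasicentrality, $\langle a\zeta,\zeta'\rangle=\langle\zeta,a^*\zeta'\rangle$ for $a\in A$. So $A$ acts on the Hausdorff completion $X$.

The module $X$ contains $X_1$ and $X_2$ isometrically, with dense sum, and the two copies of $IX_1$ coincide in it. Hence $D_iX=X_i$. If $a,a'\in D_i$ and $a'$ acts on $X_i$ as $T\in\mathcal K(X_i)$, then $a'a$ acts on $X$ as the compact operator $Ta$. Thus $D_1+D_2$ acts nondegenerately by compact operators. Finally, $\rho(\xi+\eta)=\rho_1(\xi)+\rho_2(\eta)$ respects inner products, so it extends to the required map on $X$. ∎

## 4. Extending across a simple subquotient

**Proposition 4.1.** *Let $I\subset E\subset A$, where $I$ is a compact ideal of $A$ and $E$ is a hereditary subalgebra. Suppose that $Q=E/I$ is unital, simple, nuclear and KK-semiprojective. Let $f\in E$ be a nonzero projection admitting a unital homomorphism $\iota:\mathcal O_2\to fEf$, and suppose that*
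$$f\precsim x\qquad\text{for all }x\in E_+\setminus I. \tag{4.1}$$
*Assume one of the following:*

*(α) $f$ is full in $E$, and $f+I=1_Q$;*

*(β) $f$ is a full element of $I$, and $Q=\mathbb C$.*

*Then every module lift $(X,\rho)$ of $I$ extends, at a later stage, to a module lift of $E$.*

The proof occupies this section. Let $q:E^+\to Q$ be the unital extension of the quotient map.

Let $s_1,s_2$ be the canonical generators of $\mathcal O_2$. The formulas
$$\lambda(s_1)=s_1s_1^*+s_2s_1s_2^*,\qquad \lambda(s_2)=s_2s_2$$
define a unital endomorphism with $\lambda(s_1)^*s_1=s_1$ and $\lambda(s_2)^*s_1=0$. Hence $s_1^*\lambda(\mathcal O_2)s_1=\mathbb C1$. By Kirchberg's embedding theorem [KP], $Q\otimes\mathcal O_2$ embeds unitally in $\mathcal O_2$. Composing with $\lambda$, we get a unital embedding $\kappa:Q\otimes\mathcal O_2\to\mathcal O_2$ and a state $\omega_0$ such that
$$s_1^*\kappa(c)s_1=\omega_0(c)1\qquad(c\in Q\otimes\mathcal O_2). \tag{4.2}$$
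Put
$$\gamma(x)=\iota\kappa(q(x)\otimes1),\qquad t_i=\iota\kappa(1\otimes s_i),\qquad \phi(x)=\operatorname{diag}(x,\gamma(x),0).$$
Then $\gamma:E^+\to fEf$ is unital and vanishes on $I$. The elements $t_1,t_2$ are Cuntz isometries of $fEf$, and they commute with the range of $\gamma$.

### 4.1. Lifting with an extra summand

**Lemma 4.2.** *For some $n$ there are a homomorphism $\beta:E\to M_3(B_n)$ and a unitary $U:X\to\beta(I)B_n^3$ such that $\pi_n\beta=\phi$ and*
$$U(x\xi)=\beta(x)U\xi,\qquad \pi_n(U\xi)=(\rho(\xi),0,0)\qquad(x\in I,\ \xi\in X).$$

*Proof.* **Step 1: two extensions of $Q$.** At a later stage, lift $\iota$ to a homomorphism $\tilde\iota:\mathcal O_2\to B_n$. Put $\tilde f=\tilde\iota(1)$. Let $P_n$ be the ideal generated by $\tilde f$, and put $L_n=P_n\cap\pi_n^{-1}(I)$. The ideal of $A$ generated by $f$ contains $I$. Therefore the $L_n$ form a surjective system with limit $I$.

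For large $n$ there are compatible subalgebras $C_n\subset B_n$ with
$$\pi_n(C_n)=E,\qquad C_n\cap\pi_n^{-1}(I)=L_n .$$
In case (α), take $C_n=P_n\cap\pi_n^{-1}(E)$. In case (β), we have $L_n=P_n$ and $A/I=\varinjlim B_n/P_n$. Lift $1_Q$ to a projection in some $B_n/P_n$, and let $C_n$ be the preimage of its span. In both cases $C_n/L_n=Q$.

A test element of $I$ acts as a compact operator on $X/XP_n$, and this module becomes zero in the limit. By (T5) and (T2), $I$ acts as zero on it for large $n$. Nondegeneracy then gives $X=XP_n$. Since also $\pi_n\langle X,X\rangle\subset I$, we see that $X$ is a Hilbert $L_n$-module.

The action of $I$ on $X$ extends to $E$, and so gives a homomorphism $Q\to\mathcal L(X)/\mathcal K(X)$. The action of $C_n$ on $L_n$ gives a homomorphism $Q\to\mathcal L(L_n)/\mathcal K(L_n)$. Their classes in $KK^1(Q,L_n)$ are compatible with the connecting maps. In $KK^1(Q,I)$ both become the class of $0\to I\to E\to Q\to0$.

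Since $Q$ is KK-semiprojective, the two classes agree for some $n$. Fix this $n$ and drop it from the notation. Put $J=L\cap\ker\pi=C\cap\ker\pi$.

**Step 2: a normalized equivalence.** Let $(\pi_0,H,\Omega)$ be the GNS representation of $\omega_0$, and put $\theta_0=\pi_0(\,\cdot\otimes1)$. The algebra $Q\otimes\mathcal O_2$ is simple, unital and infinite-dimensional, so $\theta_0$ is as required in (T6). The Hilbert $L$-module $Y=X\oplus J$ is full. Put
$$N'=X\oplus(\mathcal H\otimes Y),\qquad N=L\oplus(\mathcal H\otimes Y).$$
The algebra $C$ acts on these modules by
$$\sigma'(c)=\pi(c)\oplus(\theta(q\pi(c))\otimes1),\qquad \sigma(c)=c\oplus(\theta(q\pi(c))\otimes1).$$
By (T6) there is a unitary $U:N'\to N$ such that
$$k(c):=U\sigma'(c)U^*-\sigma(c)\in\mathcal K(N)\qquad(c\in C).$$

Modulo $J$, both modules become $\bar N=I\oplus(\mathcal H\otimes I)$, and both actions become the same action $\bar\sigma$. So the reduction $\bar U\in\mathcal L(\bar N)$ commutes with $\bar\sigma(C)$ modulo compact operators. Now
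$$N'=(\bar N\otimes_IX)\oplus(\mathcal H\otimes J).$$
The homomorphism $T\mapsto T\otimes1$ from $\mathcal L(\bar N)$ to $\mathcal L(\bar N\otimes_IX)$ is a section of reduction modulo $J$. It takes $\bar\sigma$ to the restriction of $\sigma'$. It also preserves compactness, because $I$ acts compactly on $X$. We may therefore replace $U$ by $U((\bar U^*\otimes1)\oplus1)$.

After this replacement $\bar U=1$, and consequently $k(c)\in\mathcal K(NJ)$ for all $c$.

**Step 3: embedding in $B^3$.** By (T5) we may regard $Y$ as a submodule of $\tilde fB$. By (4.2), the formula
$$\pi_0(c)\Omega\otimes y\longmapsto\tilde\iota(\kappa(c)s_1)\,y$$
defines an isometric module map $H\otimes Y\to B$. Thus $N=L\oplus(H\otimes Y)\oplus(H\otimes Y)$ becomes a submodule of $B^3$, and $\mathcal K(N)\subset M_3(B)$. Under this identification $\sigma(c)$ is the restriction to $N$ of
$$\Delta(c)=\operatorname{diag}\big(c,\ \tilde\iota\kappa(q\pi(c)\otimes1),\ 0\big)\in M_3(B).$$

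Define $\hat\beta(c)=\Delta(c)+k(c)\in M_3(B)$. We have $\Delta(c)T=\sigma(c)T$ and $T\Delta(c)=T\sigma(c)$ for $T\in\mathcal K(N)$. Since $\Delta$, $\sigma$ and $\sigma+k$ are homomorphisms, it follows that $\hat\beta$ is a homomorphism.

For $c\in L$ we have $\Delta(c)=\sigma(c)\in\mathcal K(N)$, and so
$$\hat\beta(c)=U(\pi(c)\oplus0)U^*\in\mathcal K(UX).$$
In particular $\hat\beta$ vanishes on $J$, and it induces $\beta:E\to M_3(B)$. The same formula shows that $\beta(I)B^3=UX$ and that $U|_X$ intertwines the actions of $I$. Finally, $k(c)\in M_3(J)$ gives $\pi\beta=\phi$, and $\bar U=1$ gives $\pi(U\xi)=(\rho(\xi),0,0)$. ∎

### 4.2. A chain of approximate intertwiners

This subsection takes place entirely inside $E$. Let $\mathcal W=\{w\in E:w^*w=f\}$.

**Lemma 4.3.** *Let $\psi:E\to E$ be a homomorphism with $\psi^{-1}(I)\subset I$. For every finite $F\subset E$ and every $\varepsilon>0$ there is $w\in\mathcal W\cap\psi(E)E$ such that $\|\psi(x)w-w\gamma(x)\|<\varepsilon$ for all $x\in F$.*

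*Proof.* Extend $\psi$ unitally to $E^+$, and let $F'=\{1\}\cup\{x,x^*,x^*x:x\in F\}$. Fix a pure state $\omega$ of $Q$, and regard it as a state of $E^+$.

The map $\gamma$ can be approximated on $F'$ by maps of the form
$$x\longmapsto\sum_{l=1}^m\sum_{i,j}\omega(c_{li}^*xc_{lj})\,d_{li}^*d_{lj},\qquad c_{li}\in E,\quad d_{li}\in fEf .$$
Indeed, by nuclearity it approximately factors through completely positive maps $Q\to M_r\to fEf$. The first of these corresponds to a positive functional on $M_r(Q)$. The GNS representation of $\omega$ is faithful on the simple algebra $Q$, so this functional is a weak\* limit of sums of vector functionals of its $r$-fold amplification. The Choi matrix of the second map is positive, hence a sum of matrices $(d_i^*d_j)_{ij}$.

Let $\delta>0$ be small. By excision of pure states [AAP, Proposition 2.2], there is a positive contraction $a\in E$ with $\omega(a)=1$ and
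$$\|aya-\omega(y)a^2\|<\delta\qquad\text{for all }y=c_{li}^*xc_{l'j},\ x\in F'.$$
The element $b=(a-1+\delta)_+$ is not in $I$, so neither is $\psi(b)$. By (4.1) and proper infiniteness of $f$, there are $r_1,\dots,r_m\in\psi(b)E$ with $r_l^*r_{l'}=\delta_{ll'}f$. They satisfy $\|\psi(a)r_l-r_l\|\le\delta$. So $r_l^*\psi(y)r_{l'}$ is close to $\delta_{ll'}\omega(y)f$ for the elements $y$ above.

It follows that $w_0=\sum_{l,i}\psi(c_{li})r_ld_{li}$ satisfies $w_0^*\psi(x)w_0\approx\gamma(x)$ on $F'$, with error as small as we like. Since $1\in F'$, the same holds for $w=w_0(w_0^*w_0)^{-1/2}\in\mathcal W$, where the inverse is taken in $fEf$. Expanding $(\psi(x)w-w\gamma(x))^*(\psi(x)w-w\gamma(x))$ finishes the proof. ∎

For $x,w\in E$ put
$$\partial_x(w)=\max\{\|xw-w\gamma(x)\|,\ \|x^*w-w\gamma(x^*)\|\}.$$
Fix a countable dense set $\mathcal G=\{x_1,x_2,\dots\}\subset E$ such that $\mathcal G\cap I$ is dense in $I$.

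**Lemma 4.4.** *There are $w_1,w_2,\ldots\in\mathcal W$ and a summable sequence $0<\eta_k<1/5$ such that:*

*(i) $\sum_k\partial_x(w_k)<\infty$ for all $x\in\mathcal G$;*

*(ii) for each $k$, either $w_k^*w_{k+1}=0$ or $\|w_k-w_{k+1}\|\le\eta_k$.*

*Proof.* Call $w$ *$m$-good* if $\partial_{x_i}(w)<2^{-m}$ for $i\le m$. By Lemma 4.3, $\mathcal W$ contains $m$-good elements for every $m$.

**Claim.** Given an $m$-good $z\in\mathcal W$ and $\delta>0$, there are an $(m+1)$-good $z'\in\mathcal W$ and an $m$-good contraction $y\in Ef$ such that
$$\|y^*y-f\|<\delta,\qquad \|(zt_1)^*y\|<\delta,\qquad \|(z't_1)^*y\|<\delta .$$

In case (β) we have $\mathcal W\subset I$. Choose any $(m+1)$-good $z'$. Since $\gamma$ vanishes on $(zt_1)^*$ and $(z't_1)^*$, Lemma 4.3 with $\psi=\mathrm{id}$ provides $y$.

In case (α) we have $\gamma(f)=f$. Moreover $\gamma$ induces a unital, hence injective, endomorphism of $Q$. So Lemma 4.3 also applies to $\psi=\gamma\circ\gamma$. Choose $c\in\mathcal W\cap fE$ with $\gamma(\gamma(x))c\approx c\gamma(x)$ for $x=x_i,x_i^*$ and $i\le m$. Choose an $(m+1)$-good $z'$ such that $\partial_a(z')$ is very small for $a=f$, for $a=zt_2$, and for $a=\gamma(x_i)$ with $i\le m$. Put
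$$y=zt_2\,z't_2\,c .$$
Then $(zt_1)^*y=0$. With errors as small as we like,
$$y^*y=c^*t_2^*(z'^*fz')t_2c\approx f,$$
$$(z't_1)^*y=t_1^*\,z'^*(zt_2)z'\,t_2c\approx t_1^*\gamma(zt_2)t_2c=0 .$$
For $x=x_i$ or $x_i^*$ with $i\le m$, the element $xy$ is within $\partial_x(z)<2^{-m}$ of
$$zt_2\gamma(x)z't_2c\approx zt_2z't_2\,\gamma(\gamma(x))c\approx y\gamma(x).$$
So $y$ is $m$-good if the errors are small enough. This proves the claim.

Now choose $m$-good elements $z_m$ recursively, applying the claim with $z=z_m$ and setting $z_{m+1}=z'$. Let $y_m'$ and $y_m''$ be the partial isometries in the polar decompositions of
$$(1-z_mt_1t_1^*z_m^*)y\qquad\text{and}\qquad(1-z_{m+1}t_1t_1^*z_{m+1}^*)y .$$
For small $\delta$ they lie in $\mathcal W$ and are as close to $y$ as we like. So we can arrange that $\|y_m'-y_m''\|<2^{-m-3}$, and that $\partial_{x_i}(y_m')$ and $\partial_{x_i}(y_m'')$ are less than $2^{1-m}$ for $i\le m$. Also $\partial_x(z_mt_1)\le\partial_x(z_m)$. The required sequence is
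$$z_1t_1,\ y_1',\ y_1'',\ z_2t_1,\ y_2',\ y_2'',\ \dots\qquad∎$$

### 4.3. Removing the extra summand

*Proof of Proposition 4.1.* **Step 1: unitaries in $E^+$.** Define rows over $E^+$ by
$$v_k=\big(1+w_k(t_1-f)w_k^*,\ \ w_kt_2,\ \ 0\big).$$
Then $v_kv_k^*=1$ and $v_k^*v_k=\operatorname{diag}(1,f,0)$. Hence $\varphi_k=v_k\phi(\cdot)v_k^*$ is an endomorphism of $E$. The element $u_k=v_{k+1}v_k^*$ is a unitary in $1+E$, and $\varphi_{k+1}=\operatorname{Ad}u_k\circ\varphi_k$.

For $c\in C^*(t_1,t_2)$ and $w,w'\in\mathcal W$ we have
$$\begin{aligned}\|[x,wcw'^*]\|&\le\|c\|\,(\partial_x(w)+\partial_x(w'))&&(x\in E),\\ \|wcw'^*x\|&\le\|c\|\,\partial_x(w')&&(x\in I).\end{aligned}\tag{4.3}$$
In particular $\|xv_k-v_k\phi(x)\|\le5\partial_x(w_k)$, so
$$\|\varphi_k(x)-x\|\le5\,\partial_x(w_k). \tag{4.4}$$

We next write $u_k=e^{ih_{k,1}}e^{ih_{k,2}}$, with $h_{k,j}\in E$ self-adjoint of norm at most $4$.

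If $\|w_k-w_{k+1}\|\le\eta_k$, then $\|u_k-1\|\le5\eta_k<1$. We can take $\|h_{k,1}\|\le10\eta_k$ and $h_{k,2}=0$.

If $w_k^*w_{k+1}=0$, let $\mathbf w$ be the row $(w_k,w_{k+1})$. Direct multiplication gives $u_k=1-\mathbf w\mathbf w^*+\mathbf wM\mathbf w^*$, where
$$M=\begin{pmatrix}t_1^*&0\\ t_2t_2^*&t_1\end{pmatrix}=\begin{pmatrix}0&f\\ f&0\end{pmatrix}\begin{pmatrix}t_2t_2^*&t_1\\ t_1^*&0\end{pmatrix}.$$
Both factors are self-adjoint unitaries in $M_2(C^*(t_1,t_2))$. So they equal $e^{ig_1}$ and $e^{ig_2}$ for self-adjoint $g_j$ in that algebra with $\|g_j\|<4$. Take $h_{k,j}=\mathbf wg_j\mathbf w^*$.

Lemma 4.4, (4.3) and (4.4) now give
$$\begin{aligned}\sum_{k,j}\|[h_{k,j},\varphi_k(x)]\|&<\infty&&(x\in\mathcal G),\\ \sum_{k,j}\|h_{k,j}\varphi_k(x)\|&<\infty&&(x\in\mathcal G\cap I).\end{aligned}\tag{4.5}$$

**Step 2: lifting the unitaries.** Take $B=B_n$, $\pi=\pi_n$, $\beta$ and $U$ from Lemma 4.2. Put $Z=\beta(E)B^3$, so that $\beta(E)\subset\mathcal K(Z)\subset M_3(B)$. We have
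$$\pi(Z)=\phi(E)A^3=EA\oplus fA\oplus0 .$$
Therefore $\rho'(\zeta)=v_1\pi(\zeta)$ maps $Z$ onto $EA$, and $\rho'(\zeta)^*\rho'(\zeta')=\pi\langle\zeta,\zeta'\rangle$. Since $E$ is hereditary, $\pi'(T)=v_1\pi(T)v_1^*$ is a homomorphism of $\mathcal K(Z)$ onto $E$. These maps satisfy
$$\rho'(T\zeta)=\pi'(T)\rho'(\zeta),\qquad \pi'\beta=\varphi_1 .$$

We construct homomorphisms $\beta_k:E\to\mathcal K(Z)$ with $\pi'\beta_k=\varphi_k$, starting from $\beta_1=\beta$. Given $\beta_k$, choose self-adjoint $\pi'$-lifts $\tilde h_{k,j}$ of $h_{k,j}$ such that, for $x=x_1,\dots,x_k$,
$$\|[\tilde h_{k,j},\beta_k(x)]\|\le\|[h_{k,j},\varphi_k(x)]\|+2^{-k},$$
$$\|\tilde h_{k,j}\beta_k(x)\|\le\|h_{k,j}\varphi_k(x)\|+2^{-k}.$$
To obtain them, take any self-adjoint lift $h$ and replace it by $(1-e)h(1-e)$, with $e$ far out in a quasicentral approximate unit of $\ker\pi'$. Put
$$\tilde u_k=e^{i\tilde h_{k,1}}e^{i\tilde h_{k,2}},\qquad \beta_{k+1}=\operatorname{Ad}\tilde u_k\circ\beta_k,\qquad V_k=\tilde u_{k-1}\cdots\tilde u_1 .$$

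For self-adjoint $h$ we have $\|[e^{ih},T]\|\le\|[h,T]\|$ and $\|(e^{ih}-1)T\|\le\|hT\|$. So (4.5) gives
$$\sum_k\|\beta_{k+1}(x)-\beta_k(x)\|<\infty\qquad(x\in\mathcal G),$$
$$\sum_k\|(V_{k+1}-V_k)\beta(x)\|=\sum_k\|(\tilde u_k-1)\beta_k(x)\|<\infty\qquad(x\in\mathcal G\cap I).$$
Thus $\beta_k$ converges pointwise to a homomorphism $\beta_\infty$, and $\pi'\beta_\infty=\mathrm{id}_E$ by (4.4). Moreover $V_k\beta(x)$ converges in norm for every $x\in I$.

**Step 3: the new lift extends the old one.** The module $X'=\beta_\infty(E)Z$, with left action $\beta_\infty$ and the map $\rho'$, is a module lift of $E$.

The formula $W\zeta=\lim_kV_k\zeta$ defines an isometric module map on $\beta(I)Z=UX$, and it intertwines $\beta$ and $\beta_\infty$ on $I$. So its range lies in $\beta_\infty(I)Z=IX'$. Conversely, let $x,y\in I$ and $\zeta\in Z$. The sequence $\beta(y)V_k^*\zeta$ converges, say to $\zeta'$, and
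$$\beta_\infty(xy)\zeta=\lim_kV_k\beta(x)\beta(y)V_k^*\zeta=W\beta(x)\zeta' .$$
So $WU:X\to IX'$ is a unitary intertwining the actions of $I$.

Finally, $\pi'(V_k)=v_kv_1^*$. For $\xi\in X$ we therefore have
$$\rho'(WU\xi)=\lim_kv_k\,\pi(U\xi)=\lim_k\big(1+w_k(t_1-f)w_k^*\big)\rho(\xi)=\rho(\xi).$$
The last equality holds by (4.3), because $\rho(\xi)\in I$ and $\partial_x(w_k)\to0$ for all $x\in E$. Hence $X'$ extends $X$. ∎

## 5. Proof of Theorem B(a)

The next lemma supplies the projections needed in Proposition 4.1. Its last part is the scaling-element argument of Blackadar and Cuntz, as used in [PR, Proposition 2.7].

**Lemma 5.1.** *Let $C\ne0$ be separable, with finitely many ideals and no elementary quotient. Suppose that each simple subquotient is elementary or purely infinite. Then every full positive element of $C$ is properly infinite. Moreover, $C$ has a full projection $f$ such that $\mathcal O_2$ embeds unitally in $fCf$.*

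*Proof.* We prove the first assertion by induction on the number of ideals. It is clear if $C$ is simple, and it passes to direct sums. So let $S$ be a minimal nonzero ideal, and assume that $S$ is not a direct summand. Then any element that is full modulo $S$ is full in $C$.

If $a\in C_+$ is full, then $c\precsim a$ for every positive matrix $c$ over $S$. For purely infinite $S$ this holds because $aSa\ne0$. For $S=\mathcal K(H)$ it holds because $a$ has infinite rank on $H$. Otherwise all of $C$ would act on $H$ by compact operators, and $S$ would be a direct summand.

Let $x\in C_+$ be full, and denote images in $C/S$ by bars. By induction $\bar x$ is properly infinite. Choose $\varepsilon>0$ such that $(\bar x-\varepsilon)_+$ is full. By (T3) there are $y_1,y_2\in\bar x(C/S)$ with $y_i^*y_j=\delta_{ij}(\bar x-\varepsilon)_+$. The elements $y_iy_i^*$ are orthogonal and full. Lift them to orthogonal positive elements $a_1,a_2\in xCx$, which are then full in $C$.

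By induction and (T3), $\bar x\oplus\bar x\precsim\bar a_1$. So for every $\delta>0$ there is a positive matrix $c$ over $S$ with
$$((x\oplus x)-\delta)_+\precsim a_1\oplus c\precsim a_1\oplus a_2\precsim x .$$
Hence $x$ is properly infinite.

For the second assertion, choose $x\in C_+$ such that $b=(x-2)_+$ is full. Then $x\oplus x\precsim b$. Let $g(t)=\min\{(t-1)_+,1\}$. Applying (T3) and multiplying on the right by a function of $x$, we get $y_1,y_2\in bC$ with $y_i^*y_j=\delta_{ij}g(x)$.

Since $g(x)y_i=y_i$, the element $v=y_1+(1-g(x))^{1/2}$ is an isometry in $C^+$, and $v^*y_2=0$. The projection $p=1-vv^*$ lies in $C$ and satisfies $py_2=y_2$. So $p$ is full, and hence properly infinite. Thus $\mathcal O_\infty$ embeds unitally in $pCp$. Take for $f$ the unit of any copy of $\mathcal O_2$ in this $\mathcal O_\infty$. ∎

We also need an observation.

> (∗) If $C$ has exactly one nontrivial ideal $S$, and $S$ and $C/S$ are separable and elementary, then $C$ is Morita equivalent to $\mathbb K^+$.

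Indeed, if $S=\mathcal K(H)$, then $C$ acts faithfully on $H$. A minimal projection of $C/S$ lifts by functional calculus to a projection $p\in C$ of infinite rank. The corner $pCp$ is full and isomorphic to $\mathbb K^+$.

*Proof of Theorem B(a).* By (T1) we may replace $A$ by $A^+$. So $A$ is unital, satisfies (1) and (2), and has no subquotient Morita equivalent to $\mathbb K^+$. All its ideals are compact. Fix a system $(B_n)$ as in §3. By Lemma 3.1(a), it suffices to show that every ideal $D_0$ of $A$ has a module lift.

We use induction on the number of ideals of $D_0$, the case $D_0=0$ being trivial. Let $D_1$ be a maximal proper ideal of $D_0$. Let $D$ be minimal among the ideals of $D_0$ not contained in $D_1$. Then $D_0=D_1+D$, and $I=D_1\cap D$ contains every proper ideal of $D$. In particular, every element of $D\setminus I$ is full in $D$.

By induction $D_1$ has a module lift $X_1$. By Lemma 3.1(b) and (c), it suffices to extend $IX_1$ to some hereditary subalgebra $E$ with $I\subsetneq E\subset D$.

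**Case 1: $D/I$ is a Kirchberg algebra.** Then $D$ has no elementary quotient. Let $f\in D$ be given by Lemma 5.1, and put $E=fDf+I$. This is the preimage of a corner of $D/I$, so it is hereditary, and $E/I$ is a unital KK-semiprojective Kirchberg algebra. Every $x\in E_+\setminus I$ is full in $D$ and therefore properly infinite, so $f\precsim x$. Proposition 4.1(α) applies.

**Case 2: $D/I$ is elementary.** Let $E$ be the preimage of $\mathbb Ce$, where $e$ is a minimal projection of $D/I$. If $I=0$, lift $e$ to a projection $\tilde e$ in some $B_n$. Then $\tilde eB_n$ is a module lift of $E$.

Suppose that $I\ne0$. If some quotient $I/I_1$ were elementary, then $D/I_1$ would be Morita equivalent to $\mathbb K^+$ by (∗). So Lemma 5.1 applies to $I$ and gives a projection $f\in I$.

Let $a\in I$ be strictly positive, and let $x\in E_+\setminus I$. Since $x$ is full in $D$, the element $x^{1/2}ax^{1/2}$ is full in $I$, and hence properly infinite. Thus $f\precsim x^{1/2}ax^{1/2}\precsim x$. Proposition 4.1(β) applies. ∎

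## 6. Proof of Theorem B(b)

**Proposition 6.1.** *Let $A$ be separable, nuclear and semiprojective. Let $I_0\subset I$ be ideals such that $I/I_0$ is quasidiagonal. Then there are representations $\sigma_k$ of $A$ such that, for every $a\in I$,*
$$\|\sigma_k(a)\|\to\|a+I_0\|\qquad\text{and}\qquad\|\sigma_k(a)\|_{\mathrm{ess}}\to0 .$$

*Proof.* It suffices to find asymptotically multiplicative completely positive contractions $\Phi_k:A\to\mathcal L(\hat H)$, for some Hilbert space $\hat H$, with these two properties. Such maps define a homomorphism into $\prod\mathcal L(\hat H)/\bigoplus\mathcal L(\hat H)$, which lifts by semiprojectivity. The construction of $\Phi_k$ uses only nuclearity. So we may pass to $(A/I_0)^+$ and assume that $I_0=0$ and that $A$ is unital.

Represent $I$ faithfully and nondegenerately, with infinite multiplicity, on a separable space $H$. Extend the representation to $A$, and suppress it from the notation. By quasidiagonality [BO, §7.2], there are finite rank projections $P_k\to1$ strongly with $\|[P_k,a]\|\to0$ for $a\in I$. Let $(e_k)$ be an approximate unit of $I$ that is quasicentral in $A$. Passing to a subsequence of $(P_k)$, we may also assume that $\|[P_k,ae_k]\|\to0$ for all $a\in A$.

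Put $x_k=e_kP_ke_k$, and write $\approx$ when the difference tends to zero in norm. For $a\in A$,
$$ax_k\approx P_kae_k^2\approx P_ke_k^2a\approx x_ka .$$
For $a\in I$ we have $x_ka\approx P_ka\approx x_k^2a$. Therefore
$$a\,g(x_k)\to0\qquad(a\in I,\ g\in C_0(0,1)). \tag{6.1}$$

By the Choi–Effros theorem, $A\to A/I$ has a unital completely positive section. Its Stinespring dilation gives a representation $\sigma$ of $A$ on a space $H'$, with $\sigma(I)=0$, and an isometry $V:H\to H'$, such that $V^*\sigma(a)V-a\in I$ for all $a\in A$. Put $T_a=\sigma(a)V-Va$. Expanding the product shows that $T_a^*T_a\in I$. So (6.1) gives
$$T_a\,g(x_k)\to0\qquad(a\in A,\ g\in C_0(0,1)). \tag{6.2}$$

Let $p$ be a projection on $\ell^2$ of infinite rank and corank. There is a norm-continuous path of projections $R(t)$ on $\mathbb C\oplus\ell^2$ from $R(0)=0\oplus p$ to $R(1)=1\oplus p$. Write
$$R(t)=(t\oplus p)+G(t),\qquad G\in C_0(0,1)\otimes\mathcal L(\mathbb C\oplus\ell^2).$$
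On $\hat H=H\oplus(H'\otimes\ell^2)$ consider the representation $\Pi(a)=a\oplus(\sigma(a)\otimes1)$. Let $W=1\oplus(V\otimes1)$, an isometry from $H\otimes(\mathbb C\oplus\ell^2)$ to $\hat H$. Using functional calculus in the first tensor factor, define
$$\begin{aligned}R_k&=WR(x_k)W^*+\big(0\oplus((1-VV^*)\otimes p)\big)\\&=\big(x_k\oplus(1\otimes p)\big)+WG(x_k)W^* .\end{aligned}$$
The first expression shows that $R_k$ is a projection.

By (6.2),
$$\Pi(a)WG(x_k)\approx W(a\otimes1)G(x_k)\approx WG(x_k)(a\otimes1).$$
Using this for $a$ and $a^*$, the second expression for $R_k$ gives $[R_k,\Pi(a)]\to0$. Hence $\Phi_k=R_k\Pi(\cdot)R_k$ is asymptotically multiplicative. For $a\in I$, (6.1) gives
$$\Phi_k(a)\approx\Pi(a)R_k\approx ax_k\oplus0\approx P_ka\oplus0 .$$
The last operator has finite rank, and its norm tends to $\|a\|$. ∎

**Lemma 6.2.** *If $A$ is separable, nuclear and semiprojective, and has no elementary subquotient, then $\operatorname{Prim}A$ has a basis of compact open sets.*

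*Proof.* Suppose that $I/I_0$ is a nonzero quasidiagonal subquotient. Take $a\in I_+$ with $\|a+I_0\|=1$. By Proposition 6.1, $\sigma_k((a-\frac12)_+)$ is nonzero and compact for large $k$. Then $\sigma_k(A)$ has an elementary ideal, a contradiction. So no nonzero subquotient is quasidiagonal.

Gabe [G2, Corollary B] proved that a separable exact C\*-algebra is quasidiagonal if its primitive ideal space has no nonempty compact open subset. Hence every nonempty locally closed subset of $\operatorname{Prim}A$ has a nonempty compact, relatively open subset.

Let $O\subset\operatorname{Prim}A$ be open, and let $O_0$ be the union of its compact open subsets. Suppose that $O\ne O_0$. Choose a nonempty compact, relatively open set $C\subset O\setminus O_0$. Then $O_0\cup C$ is open. By local compactness there are an open set $W$ and a compact set $K$ with
$$C\subset W\subset K\subset O_0\cup C .$$
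The compact set $K\setminus W$ lies in $O_0$, so it lies in a compact open set $W'\subset O_0$. Then $W\cup W'=K\cup W'$ is a compact open subset of $O$ containing $C$. This contradicts the definition of $O_0$. ∎

**Lemma 6.3.** *If $A$ is separable, nuclear and semiprojective, and $\operatorname{Prim}A$ has a basis of compact open sets, then $A$ has finitely many ideals.*

*Proof.* By Bratteli and Elliott [BE], there is a separable AF algebra $F$ with $\operatorname{Prim}F\cong\operatorname{Prim}A$. By Kirchberg's theorem [G1], separable, nuclear, stable, $\mathcal O_2$-stable algebras are classified by their primitive ideal spaces. Hence
$$A':=A\otimes\mathcal O_2\otimes\mathbb K\cong F\otimes\mathcal O_2\otimes\mathbb K .$$
So $A'$ is the closure of an increasing union of subalgebras $A_n'$, each with finitely many ideals. By (T1) there is a homotopy of homomorphisms $j_t:A\to A'$ with $j_0(a)=a\otimes1\otimes e_{11}$ and $j_1(A)\subset A_n'$ for some $n$.

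Let $I$ be a compact ideal of $A$ with test element $a$, and let $I_t$ be the ideal of $A'$ generated by $j_t(I)$. If $\|j_s(a)-j_t(a)\|\le1$, then (T2), applied modulo $I_t$, gives $I_s\subset I_t$. So $I_t$ is independent of $t$.

Therefore $I\otimes\mathcal O_2\otimes\mathbb K$ is generated by an ideal of $A_n'$. This leaves only finitely many possibilities for $I$. Since every ideal of $A$ is the closed sum of compact ideals, $A$ has finitely many ideals. ∎

*Proof of Theorem B(b).* Lemmas 6.2 and 6.3 give (1). In particular all ideals are compact.

Every quotient $A/I$ is semiprojective. Indeed, a lifting problem for $A/I$ is also one for $A$. At a late enough stage, a lift of $A$ has norm at most $1$ on a test element of $I$, and so it vanishes on $I$. By (T4), all quotients are KK-semiprojective. The six-term sequences of the semisplit extensions
$$0\to I/I_0\to A/I_0\to A/I\to0$$
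and the five lemma now show that all subquotients are KK-semiprojective.

Let $I/I_0$ be a quasidiagonal subquotient of $A^+$, and apply Proposition 6.1 to $A^+$. By (T2), for large $k$ the representation $\sigma_k$ vanishes on $I_0$ and maps $I$ into the compact operators. For large $k$ it is also nonzero on each of the finitely many nonzero ideals of $I/I_0$. So $I/I_0$ embeds in the compact operators, and it is a direct sum of elementary algebras.

This proves the assertion about simple subquotients. It also proves (3), because a separable algebra Morita equivalent to $\mathbb K^+$ is AF, hence quasidiagonal, and is not such a direct sum. ∎

## 7. Consequences

*Proof of Theorem A.* Subquotients of a purely infinite algebra are purely infinite [KR, §4]. So $A$ has no elementary subquotient, and its simple subquotients are Kirchberg algebras. Condition (3) holds because $A^+$ has only one elementary simple subquotient. Now apply Theorem B. ∎

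*Proof of Corollary C.* In case (a), all subquotients are $\mathcal Z$-stable [TW], so none is elementary. In case (b), real rank zero gives a basis of compact open sets, and the non-elementary simple subquotients are $\mathcal Z$-stable because they have finite nuclear dimension [W, T].

A simple nuclear $\mathcal Z$-stable algebra is either purely infinite or has a nonzero densely defined lower semicontinuous trace [R, §5]. In the second case some nonzero hereditary subalgebra has a faithful tracial state. Under the UCT that subalgebra is quasidiagonal [TWW], and hence so is the algebra itself, by stable isomorphism.

So if $A$ is semiprojective, Theorem B(b) gives (1)–(3). The converse is Theorem B(a). Finally, (T4) translates (2) into finite generation of K-theory. ∎

**Corollary 7.1.**

*(a) The class of separable nuclear purely infinite semiprojective algebras is closed under hereditary subalgebras, quotients, extensions and stable isomorphism.*

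*(b) If $0\to\mathbb K\to A\to Q\to0$ is exact, $A$ is unital and $Q$ is in this class, then $A$ satisfies (1)–(3), and so is semiprojective.*

*(c) The class of separable unital nuclear algebras that satisfy (1)–(3), and whose simple subquotients satisfy the UCT, is closed under tensor products.*

*Proof.* (a) Nuclearity and pure infiniteness have these permanence properties [KR, §4], and so do the conditions in Theorem A.

(b) Conditions (1) and (2) follow from Theorem A. Condition (3) holds because $A^+=A\oplus\mathbb C$ and $A$ has only one elementary simple subquotient.

(c) The primitive ideal space of $A_1\otimes A_2$ is the product of two finite spaces. Its simple subquotients are the products $S_1\otimes S_2$ of simple subquotients of the factors. Such a product is elementary if both factors are. Otherwise it is a UCT Kirchberg algebra, and its K-theory is finitely generated by the Künneth theorem.

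By (∗), condition (3) for a unital algebra with finitely many ideals says that no two points with elementary subquotients are adjacent in the specialization order. Adjacent points of a product order agree in one coordinate and are adjacent in the other. So (3) passes to $A_1\otimes A_2$. ∎

*Proof of Corollary D.* By [ELR, §§2–3], $C^*(A_\Gamma^+)$ is a tensor product with one factor for each component of the complement of $\Gamma$. The factor is:

- the Toeplitz algebra, for an isolated vertex;
- $\mathcal O_\infty$, for an infinite component;
- a unital extension by $\mathbb K$ of a UCT Kirchberg algebra with finitely generated K-theory, for every other component.

If the complement has an isolated vertex, then by [ELR, Theorem 6.9] the algebra is semiprojective exactly when $\Gamma$ is a single vertex. Assume from now on that it has none.

If there are infinitely many finite components, then $C^*(A_\Gamma^+)$ is $\mathcal O_\infty$-stable by [ELR, Lemma 4.7], and it has infinitely many ideals. By Theorem A it is not semiprojective.

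Suppose that there are finitely many. Any nonempty countable tensor power of $\mathcal O_\infty$ is isomorphic to $\mathcal O_\infty$ [TW]. So, by Corollary 7.1(b), $C^*(A_\Gamma^+)$ is a finite tensor product of algebras in the class of Corollary 7.1(c). By Theorem B(a) it is semiprojective. ∎
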